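\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\DeclareMathOperator{\Rre}{Re}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\sh}{\mathbin{\#}}
\newcommand{\w}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Cram\'er's Decomposition Theorem on Affine and Step Two Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article carries Cram\'er's theorem on the factors of the normal law over to two classes of noncommutative Lie groups. We apply the group Fourier transform and prove a version of Hadamard's factorization theorem for the resulting product of symbols. We show that 1) on the $ax+b$ groups, every convolution factor of a Gaussian measure is a translate of a Gaussian measure, and 2) on step two nilpotent groups, where this statement is false, the transform of every factor is still given by a formula of Mehler type. No symmetry or regularity is assumed of the factors.
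\end{abstract}


\maketitle

\section{Introduction}

On $\R^d$, the convolution factors of a normal law are completely known: Cram\'er \cite{Cr36}, confirming a conjecture of L\'evy, proved that they are all normal. Gaussian measures make sense on every connected Lie group, as the laws of Brownian motions with drift, so one can ask whether Cram\'er's theorem survives the loss of commutativity. We show that it does on the $ax+b$ groups. As far as we know, these are the first noncommutative connected Lie groups on which the theorem has been established. We also find the form that it takes on step two nilpotent groups, such as the Heisenberg group.

Cram\'er's proof rests on Hadamard's theorem that a zero-free entire function of order two is the exponential of a quadratic polynomial. On a noncommutative group, the Fourier transform turns convolution into composition of operators. The symbols of these operators multiply by a Moyal product, which does not preserve zeros. Our main tool is an estimate for logarithmic derivatives with respect to this product, in the spirit of Nevanlinna's lemma. On step two groups it applies directly. On the affine group, Gaussian measures have log-normal tails and the symbols are not analytic. There we first use an expansion in Whittaker functions to produce analytic data.

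On the circle, Cram\'er's theorem is false, as Marcinkiewicz \cite{Ma38} observed. Feldman \cite{Fe77} proved that a circle subgroup is the only obstruction on connected locally compact abelian groups. The noncommutative result closest to ours is that of Graczyk \cite{Gr94}, who proved Cram\'er's theorem for $K$-invariant measures on irreducible symmetric spaces $G/K$ of noncompact type. Graczyk and Raja \cite{GR02} study the question on other Gelfand pairs. In these works the invariance of the factors makes convolution commutative. For real hyperbolic space, identified with an $ax+b$ group, Theorem \ref{affine} removes that hypothesis.

Explicit formulas for Gaussian measures on step two groups go back to L\'evy, Hulanicki, Gaveau and Cygan \cite{Le51,Hu76,Ga77,Cy79}, and are versions of Mehler's formula. Barczy and Pap \cite{BP06} use such a formula to decide when the convolution of two Gaussian measures on the Heisenberg group is Gaussian. They also show that a Gaussian measure on the affine group lies on only one Gaussian semigroup \cite{BP03}. In both results all the measures are assumed to be Gaussian, whereas our factors are arbitrary.

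\section{Statement of Results}

A \emph{Gaussian semigroup} on a connected Lie group is a convolution semigroup $(\gamma_t)_{t\geq0}$ of probability measures with generator $X_0+\frac12\sum_j X_j^2$, where the $X_j$ are left invariant vector fields. Its members are the \emph{Gaussian measures}. If $\gamma=\mu*\nu$ with $\mu,\nu$ probability measures, then $\mu$ and $\nu$ are \emph{factors} of $\gamma$. We say that \emph{Cram\'er's theorem holds} on the group if every factor of a Gaussian measure is a translate of a Gaussian measure.

\subsection{Affine Group Results.}
Let $\A_d$ be the group of maps $v\mapsto e^xv+b$ of $\R^d$. Thus $\A_d=\R\times\R^d$ with
\[
(x,b)(x',b')=(x+x',\,b+e^xb').
\]

\begin{theorem}\label{affine}
Cram\'er's theorem holds on $\A_d$ for every $d\geq1$. More precisely, let $(\gamma_t)$ be a Gaussian semigroup on $\A_d$, let $T>0$, and suppose that $\gamma_T=\mu*\nu$.
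\begin{itemize}
\item If $x$ has positive variance under $\gamma_T$, then there are $t\in[0,T]$ and $g\in\A_d$ with
\[
\mu=\gamma_t*\delta_g,\qquad \nu=\delta_{g^{-1}}*\gamma_{T-t}.
\]
\item Otherwise, $\mu$ and $\nu$ are translates of normal laws on the subgroup $\{0\}\times\R^d$.
\end{itemize}
\end{theorem}

The first case includes the heat kernel of real hyperbolic space of dimension $d+1$. It also includes the joint law of $x_T$ and $\int_0^Te^{x_s}\,ds$ for a Brownian motion $x_s$. Up to translation, these measures can be factored only by cutting the time interval in two. This is more rigid than the situation in $\R^2$, where the covariance matrix can be split in many ways.

\subsection{Step Two Results.}
Let $G=\R^d\times\R^{d'}$ with
\[
(x,u)(x',u')=\big(x+x',\,u+u'+B(x,x')\big),
\]
where $B$ is bilinear and skew-symmetric. Every simply connected step two nilpotent group has this form. For a probability measure $\mu$ on $G$, set
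\[
\w\mu(\xi,\lambda)=\int_G e^{i\xi\cdot x+i\lambda\cdot u}\,d\mu(x,u).
\]
By a \emph{Gaussian function} we mean the exponential of a complex polynomial of degree at most two. We say that $\mu$ is of \emph{Mehler type} if $\w\mu(\cdot,\lambda)$ is a Gaussian function for all $\lambda$ near $0$. The model is the heat kernel of the Heisenberg group, where $B(x,x')=\frac12(x_1x_2'-x_2x_1')$ and Mehler's formula reads
\begin{equation}\label{mehler}
\w\gamma_t(\xi,\lambda)=\frac{1}{\cosh(\lambda t/2)}\exp\Big(-\frac{\tanh(\lambda t/2)}{\lambda}|\xi|^2\Big).
\end{equation}

\begin{theorem}\label{steptwo}
Let $\mu$ and $\nu$ be probability measures on $G$. Then $\mu*\nu$ is of Mehler type if and only if both $\mu$ and $\nu$ are. If $\mu*\nu$ is a Gaussian measure, then $\w\mu(\cdot,\lambda)$ and $\w\nu(\cdot,\lambda)$ are Gaussian functions for every $\lambda\in\R^{d'}$.
\end{theorem}

The factors need not be translates of Gaussian measures. This is an easy consequence of L\'evy's area formula, which we record together with the classical case of the circle.

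\begin{prop}\label{failure}
Cram\'er's theorem fails on a connected Lie group if the group contains a circle or if its Lie algebra contains a Heisenberg algebra. In particular, the only connected nilpotent Lie groups on which it holds are the vector groups.
\end{prop}

We do not obtain a classification of all the Lie groups on which Cram\'er's theorem holds.

The paper is organized as follows. Section 3 collects the facts we need about Gaussian measures and their transforms. Section 4 contains the estimate for logarithmic derivatives and two factorization theorems which follow from it. We prove Theorem \ref{steptwo} and Proposition \ref{failure} in Section 5, and Theorem \ref{affine} in Section 6. The letters $C$ and $c$ denote positive constants which may change from line to line.

\section{Gaussian Measures and the Group Fourier Transform}

\subsection{Step Two Groups.}
From the group law,
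\begin{equation}\label{twisted}
\w{\mu*\nu}(\xi,\lambda)=\iint e^{i\xi\cdot(x+x')+i\lambda\cdot(u+u')}\,e^{i\lambda\cdot B(x,x')}\,d\mu(x,u)\,d\nu(x',u').
\end{equation}
We only need the following well known qualitative form of Mehler's formula.

\begin{lemma}\label{gaussmehler}
If $\gamma$ is a Gaussian measure on $G$, then $\w\gamma(\cdot,\lambda)$ is a Gaussian function for every $\lambda$, and $\int e^{c|u|}\,d\gamma<\infty$ for some $c>0$.
\end{lemma}

\begin{proof}
The measure $\gamma$ is the law of $(x_t,\,Z_t+\int_0^tB(x_s,dx_s))$, where $(x_s,Z_s)$ is a Euclidean Brownian motion with drift. Thus $\lambda\cdot u$ lies in the sum of the Wiener chaoses of order at most two. By diagonalizing its quadratic part (see \cite[Chapter 6]{Ja97}), we can write
\[
\lambda\cdot u=a_0+\sum_{j\geq1}\big(a_j(N_j^2-1)+b_jN_j\big),\qquad x=e_0+\sum_{j\geq1}N_je_j .
\]
Here the $N_j$ are independent standard normal variables, and $a_j,b_j\in\R$ and $e_j\in\R^d$ are square summable. Hence $\lambda\cdot u$ has an exponential moment, and
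\[
\w\gamma(\xi,\lambda)=e^{ia_0+i\xi\cdot e_0}\prod_{j\geq1}\frac{e^{-ia_j}}{(1-2ia_j)^{1/2}}\exp\Big(-\frac{(b_j+\xi\cdot e_j)^2}{2(1-2ia_j)}\Big).\qedhere
\]
\end{proof}

\subsection{Moments on the Affine Group.}\label{momentsec}
A Gaussian semigroup on $\A_d$ consists of the laws of
\begin{equation}\label{process}
(x_t,b_t),\qquad b_t=\int_0^te^{x_s}\circ dZ_s,
\end{equation}
where $(x_t,Z_t)$ is a Brownian motion with drift in $\R^{1+d}$, possibly degenerate. We call a Gaussian semigroup on $\A_1$ \emph{standard} if $x_t$ is a standard Brownian motion and $Z_t$ is independent of it, with mean $at$ and variance $\alpha^2t$, where $0\leq\alpha\leq1$ and $(\alpha,a)\neq(0,0)$. The generator is then
\[
L=\tfrac12\partial_x^2+\tfrac12\alpha^2e^{2x}\partial_b^2+ae^x\partial_b .
\]
By time reversal, inversion in the group takes this semigroup to the one with $a$ replaced by $-a$. For the rest of this section, $(\gamma_t)$ is standard.

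A \emph{triangular matrix} will mean a function $X(k,l)$ of pairs of complex numbers with $k-l\in\{0,1,2,\dots\}$. Products are defined by
\[
(XY)(k,l)=\sum_{j=l,\,l+1,\dots,\,k}X(k,j)Y(j,l).
\]
We may restrict $l$ to any set which is invariant under $l\mapsto l+1$. For a probability measure $\mu$ on $\A_1$, set
\[
A_\mu(k,l)=\frac{1}{n!}\E_\mu\big[e^{lx}b^n\big]=\frac1{n!}\E_\mu\big[e^{kx}\beta^n\big],\qquad n=k-l,\quad\beta=e^{-x}b,
\]
provided all of these moments exist. The binomial theorem gives $A_{\mu*\nu}=A_\mu A_\nu$.

Applying $L$ to $e^{lx}b^n$ shows that $A_{\gamma_t}=P_t:=e^{tH}$, where the only nonzero entries of $H$ are
\[
H(l,l)=l^2/2,\qquad H(l+1,l)=a,\qquad H(l+2,l)=\alpha^2/2 .
\]
Each entry of $e^{tH}$ involves only a finite block of $H$. So $P_t$ is defined for all real $t$, and $P_t(l+n,l)$ is an entire function of $l$ of finite order. If $2l\notin\Z$, define $S$ by $S(l-1,l)=0$, $S(l,l)=1$ and
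\begin{equation}\label{Srec}
\tfrac12(l^2-k^2)S(k,l)=aS(k-1,l)+\tfrac12\alpha^2S(k-2,l).
\end{equation}
Then $P_t=SD_tS^{-1}$, where $D_t$ is the diagonal matrix with entries $e^{tk^2/2}$. If $\Imm l\geq1$ and $n=k-l\geq1$, then $|l^2-k^2|\geq2$. By induction,
\begin{equation}\label{Sbound}
|S(k,l)|\leq C^n\quad\text{and}\quad|S^{-1}(k,l)|\leq C^n\qquad\text{for }\Imm l\geq1 .
\end{equation}

\subsection{The Transformed Generator.}
The group $\A_1$ acts on functions of $\lambda>0$ by
\[
\pi(x,b)\phi(\lambda)=e^{i\lambda b}\phi(e^x\lambda).
\]
The \emph{group Fourier transform} of $\mu$ is $\pi(\mu)=\int\pi(g)\,d\mu(g)$, and $\pi(\mu*\nu)=\pi(\mu)\pi(\nu)$. Since $\mu$ is real, it is determined by the action of $\pi(\mu)$ on $C_c^\infty(0,\infty)$. The generator $L$ transforms to
\[
d\pi(L)=\tfrac12(\lambda\partial_\lambda)^2+ia\lambda-\tfrac12\alpha^2\lambda^2 .
\]

\begin{lemma}\label{eigen}
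There are functions $\phi_l(\lambda)$, entire in $l$, such that $\pi(\gamma_t)\phi_l=e^{tl^2/2}\phi_l$ and
\begin{equation}\label{phibound}
|\phi_l(\lambda)|\leq e^{C(1+|l|)^2}\big(1+\lambda^{-|l|-1}\big)e^{-c\sqrt\lambda}.
\end{equation}
If $2l\notin\Z$, then for all $\lambda>0$,
\begin{equation}\label{phiseries}
\phi_l(\lambda)=\sum_\pm\mathbf c(\pm l)\sum_{n\geq0}i^nS(\pm l+n,\pm l)\lambda^{\pm l+n}.
\end{equation}
Here $\mathbf c$ is meromorphic, and there is $\tau_0\geq1$ such that $|\mathbf c(l)|\geq e^{-C|l|^2}$ for $\Imm l\geq\tau_0$.
\end{lemma}

\begin{proof}
We take the decaying solution of $d\pi(L)\phi=\frac12l^2\phi$. The formulas below are in \cite[Chapters 10 and 13]{NIST}; for their role in the study of exponential functionals see \cite{MY05}.

If $\alpha>0$, put $z=2\alpha\lambda$ and $\kappa=ia/\alpha$, and let $\phi_l=z^{-1/2}W_{\kappa,l}(z)$, where $W$ is the Whittaker function. It is even in $l$, and for $\Rre l\geq0$,
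\[
W_{\kappa,l}(z)=\frac{e^{-z/2}z^\kappa}{\Gamma(\frac12+l-\kappa)}\int_0^\infty e^{-u}u^{l-\kappa-\frac12}\Big(1+\frac uz\Big)^{l+\kappa-\frac12}du .
\]
If $\alpha=0$, put $z=(-8ia\lambda)^{1/2}$, so that $\Rre z=2|a\lambda|^{1/2}$, and let
\[
\phi_l=K_{2l}(z)=\int_0^\infty e^{-z\cosh u}\cosh(2lu)\,du .
\]
Taking absolute values in these integrals gives (\ref{phibound}).

By (\ref{Srec}), the inner sums in (\ref{phiseries}) are the two Frobenius solutions at $\lambda=0$. The connection formulas give (\ref{phiseries}) with
\[
\mathbf c(l)=\frac{(2\alpha)^l\,\Gamma(-2l)}{\Gamma(\frac12-l-\kappa)}\quad(\alpha>0),\qquad\mathbf c(l)=\tfrac12(-2ia)^l\,\Gamma(-2l)\quad(\alpha=0).
\]
The lower bound follows from Stirling's formula. Finally, It\^o's formula shows that $e^{-tl^2/2}e^{i\lambda b_t}\phi_l(e^{x_t}\lambda)$ is a local martingale, and by (\ref{phibound}) it is a martingale.
\end{proof}

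\section{The Moyal Product}

\subsection{Basic Identities.}
Fix a complex $d\times d$ matrix $J$ with $\|J\|\leq1$. The dot product on $\C^d$ is taken without conjugation, and $B_\rho$ is the ball of radius $\rho$ about $0$. For entire functions which are $O(e^{\sigma|z|^2})$ with $\sigma<1/2$, define
\begin{equation}\label{star}
f\sh g(z)=\frac1{\pi^d}\int_{\C^d}f(z+J\bar\zeta)\,g(z+\zeta)\,e^{-|\zeta|^2}d\zeta .
\end{equation}
This product commutes with translations, and
\begin{equation}\label{exps}
e^{p\cdot z}\sh e^{q\cdot z}=e^{p\cdot Jq}e^{(p+q)\cdot z}.
\end{equation}
For skew-symmetric $J$ it is the Moyal product; see \cite{So11} for background on this product for entire functions of order two. We have
\begin{align}
(z+J\nabla)(f\sh g)&=\big((z+J\nabla)f\big)\sh g,\label{leftmult}\\
(e^{p\cdot z}f)\sh(e^{q\cdot z}g)&=e^{p\cdot Jq}e^{(p+q)\cdot z}\,f(\cdot+Jq)\sh g(\cdot+J^Tp).\label{shift}
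\end{align}
Moreover, exchanging $f$ and $g$ amounts to replacing $J$ by $J^T$. These facts follow from (\ref{exps}) when $f$ and $g$ are exponentials, and then by differentiation when they are polynomials. The general case follows by dominated convergence, since the Taylor polynomials of $f$ are uniformly $O(e^{\sigma'|z|^2})$ for any $\sigma'>\sigma$.

\subsection{Logarithmic Derivatives.}
We use Lin's $W^{2,\eps}$ estimate \cite{Li86}, in the following special case of \cite[Proposition 3.1]{ASS12}. Let $v$ be continuous and subharmonic on $B_2$ with $|v|\leq1$, and let $\eta>0$. Then there is $K=K(d,\eta)$ such that for all $x\in B_1$ outside a set of measure $\eta$, some affine function $P$ satisfies $P(x)=v(x)$ and $v\leq P+K|\cdot-x|^2$ on $B_2$.

\begin{lemma}\label{good}
For $\eta>0$ there is $K=K(d,\eta)$ with the following property. Let $v$ be a positive multiple of $\log|f|$, with $f$ entire. Suppose that $v(x)\leq1+|x|^2$ and $\sup_{B_1}v\geq-1$. Then there is a set $E\subset B_1\cap\{f\neq0\}$ with $|B_1\setminus E|\leq\eta|B_1|$, on which the real gradient $Dv$ is bounded by $K$ and is $K$-Lipschitz, and
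\begin{equation}\label{touch}
v(x+h)\leq v(x)+\langle Dv(x),h\rangle+K|h|^2\qquad\text{for }x\in E,\ h\in\C^d.
\end{equation}
\end{lemma}

\begin{proof}
The sub-mean value inequality at a point of $\overline{B_1}$ where $v\geq-1$ gives $\int_{B_1}|v|\leq C$. Hence $v>-A$ on $B_1$ outside a set of measure $\eta|B_1|/2$, where $A=A(d,\eta)$. Apply the estimate above to $\max(v,-A)$. We obtain a set $E$ of the required measure on which $v>-A$ and (\ref{touch}) holds for $|h|\leq1$, with a right side that is at least $-A$. This bounds $Dv$ on $E$. Since $v\leq1+|x|^2$, we get (\ref{touch}) for all $h$ after increasing $K$.

Let $x,x'\in E$ and $r=|x-x'|$, and let $P,P'$ be the affine functions tangent to $v$ at these points. On the ball $B(x,3r)$,
\[
v\leq\min(P,P')+16Kr^2=P-(P-P')^++16Kr^2 .
\]
By the sub-mean value inequality at $x$, the average of $(P-P')^+$ over this ball is at most $16Kr^2$. On the other hand, $(P-P')(x')\geq-Kr^2$. So on some ball of radius $r/2$ inside $B(x,3r)$ we have $P-P'\geq\frac r2|Dv(x)-Dv(x')|-Kr^2$. It follows that $|Dv(x)-Dv(x')|\leq CKr$.
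\end{proof}

\begin{prop}\label{logder}
For $0<\eta<1$ there is $\eps=\eps(d,\eta)>0$ with the following property. Let $\rho\geq1$, and let $f,g$ be entire functions with
\begin{equation}\label{hyp}
|f(z)|,\,|g(z)|\leq e^{\eps(\rho^2+|z|^2)},\qquad\sup_{B_\rho}|f|,\ \sup_{B_\rho}|g|\geq e^{-\eps\rho^2}.
\end{equation}
Then for all $z\in B_\rho$ outside a set of measure $\eta|B_\rho|$,
\[
f\sh g(z)\neq0\qquad\text{and}\qquad|(\nabla f)\sh g(z)|\leq\eta\rho\,|f\sh g(z)| .
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{good}, with $\eta/10$ in place of $\eta$, to $(\eps\rho^2)^{-1}\log|f(\rho x)|$. We obtain a set $E_f\subset B_\rho$ on which $p=\nabla f/f$ is bounded by $K\eps\rho$ and is $K\eps$-Lipschitz. For $z'\in E_f$,
\begin{equation}\label{local}
f(z'+h)=f(z')e^{p(z')\cdot h}F(h),\qquad\text{where }F(0)=1,\quad|F(h)|\leq e^{K\eps|h|^2}.
\end{equation}
Define $E_g$, $q$ and $G$ from $g$ in the same way. By Kirszbraun's theorem, followed by projection onto a ball, $p$ and $q$ extend to $\C^d$ with the same bounds and Lipschitz constants.

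If $K\eps\leq1/4$, the contraction principle shows that for each $z$ the system
\[
z'=z+Jq(z''),\qquad z''=z+J^Tp(z')
\]
has a unique solution. The functions $z'-z$ and $z''-z$ of $z$ are bounded by $K\eps\rho$ and are $2K\eps$-Lipschitz. Hence the set of $z\in B_\rho$ with $z'\notin E_f$ has measure at most
\[
(1-2K\eps)^{-2d}\,\big|B_{(1+K\eps)\rho}\setminus E_f\big|\leq\tfrac12\eta|B_\rho|
\]
when $\eps$ is small. The same holds for $z''$ and $E_g$.

Now let $z'\in E_f$ and $z''\in E_g$. We insert (\ref{local}), and its analogue for $g$ at $z''$, into (\ref{shift}). The translations cancel by the choice of $z'$ and $z''$. So there is a number $\Theta\neq0$ with
\[
f\sh g(z)=\Theta\,F\sh G(0),\qquad(\nabla f)\sh g(z)=\Theta\,\big(p(z')\,F\sh G(0)+(\nabla F)\sh G(0)\big).
\]
By the theorems of Montel and Liouville, functions $F$ as in (\ref{local}) tend to $1$ locally uniformly as $\eps\to0$. By dominated convergence in (\ref{star}), $F\sh G(0)\to1$ and $(\nabla F)\sh G(0)\to0$, uniformly over all such $F$ and $G$. Since $|p|\leq K\eps\rho$ and $\rho\geq1$, the proposition follows.
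\end{proof}

\subsection{Factors of Gaussian Functions.}

\begin{theorem}\label{hadamard}
There is $\eps_d>0$ such that if $f$ and $g$ are entire functions which are $O(e^{\eps_d|z|^2})$ and $f\sh g$ is a Gaussian function, then $f$ and $g$ are Gaussian functions.
\end{theorem}

\begin{proof}
Fix a small $\eta\leq4^{-d}/8$, take $\eps$ from Proposition \ref{logder}, and let $\eps_d=\min(\eps,\eta)/4$. Any two nonzero entire functions which are $O(e^{2\eps_d|z|^2})$ satisfy (\ref{hyp}) for all large $\rho$. In particular, their product is nonzero.

Write $h=f\sh g=\exp(\frac12z\cdot Qz+q_0\cdot z+c_0)$ with $Q$ symmetric. By (\ref{star}), $h=O(e^{4\eps_d|z|^2})$, so $\|Q\|\leq C\eta$. The map $\ell=((\nabla f)\sh g)/h$ is entire, and $m(\rho)=\sup_{B_\rho}\log^+|\ell|$ is $O(\rho^2)$. For large $\rho$, we have $|\ell|\leq\eta\rho$ on $B_\rho$ outside a set of measure $\eta|B_\rho|$. The sub-mean value inequality gives
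\[
m(\rho/2)\leq\log\rho+4^d\eta\,m(\rho)\leq\log\rho+\tfrac18m(\rho).
\]
By iteration, $m(\rho)\leq\frac87\log\rho+O(1)$. Hence $\ell(z)=L_1z+\ell_0$ is affine, and $\|L_1\|\leq C\eta$.

We have $(z+J\nabla)h=((I+JQ)z+Jq_0)h$. Put $A=L_1(I+JQ)^{-1}$ and $a_0=\ell_0-AJq_0$. Then $\ell h=A(z+J\nabla)h+a_0h$, and (\ref{leftmult}) gives
\[
\big(\nabla f-A(z+J\nabla)f-a_0f\big)\sh g=0 .
\]
By the first paragraph, $(I-AJ)\nabla f=(Az+a_0)f$. For small $\eta$, the matrix $I-AJ$ is invertible. So $\nabla f/f$ is affine and $f$ is a Gaussian function. The same argument with $J^T$ applies to $g$.
\end{proof}

\subsection{Invertible Triangular Matrices.}
Let $\HH=\{\Imm s\geq0\}$. Let $U$ and $V$ be triangular matrices whose entries $u_n(s)=U(s+n,s)$ and $v_n(s)=V(s+n,s)$ are holomorphic on $\HH$, with $u_0=v_0=1$. We assume that $UV=I$, that is,
\begin{equation}\label{UV}
\sum_{j=0}^nu_{n-j}(s+j)v_j(s)=0\qquad\text{for }n\geq1 .
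\end{equation}

\begin{theorem}\label{units}
Let $\omega_n(s)=(2+n+|s|)^{C_0n}$. Suppose that for all $n$,
\[
|u_n(s)|,\,|v_n(s)|\leq\omega_n(s)\ \text{ on }\R,\qquad|u_n(s)|,\,|v_n(s)|\leq\omega_n(s)e^{C_0|s|^2}\ \text{ on }\HH .
\]
Then every $u_n$ has polynomial growth on $\HH$.
\end{theorem}

The logarithmic derivative of $U$ is the matrix with entries
\[
w_n(s)=\sum_{j=0}^n(n-j)u_{n-j}(s+j)v_j(s).
\]
Since $VU=I$ as well, we can recover $U$ from it by
\begin{equation}\label{recover}
nu_n(s)=\sum_{j=0}^{n-1}w_{n-j}(s+j)u_j(s).
\end{equation}

\begin{lemma}\label{disc}
There is an absolute constant $\eps_0>0$ with the following property. Let $\theta>0$ and $R\geq R_0(\theta)$. Suppose that the disc $|s-s_0|\leq R$ lies in $\HH$, and that on this disc
\[
|u_n|,\,|v_n|\leq\exp(\eps_0\theta R^2-\theta Rn)\qquad\text{for }n\leq R .
\]
Then $|w_n(s)|\leq R^2$ for all $n\leq\eps_0R$ and all $s$ in the disc $|s-s_0|<R/4$, outside a subset of relative area $1/32$.
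\end{lemma}

\begin{proof}
Translate $s$ so that $s_0=0$. Put $M=\eps_0\theta R^2$ and $N=\lfloor8\eps_0R\rfloor$, with $\eps_0\leq1/32$ so that $N\leq R/4$. Let $u_n^*,v_n^*$ be the Taylor polynomials of $u_n,v_n$ of degree $D=\lceil4M\rceil$, and set
\[
f(s,y)=\sum_{n\leq N}u_n^*(s)e^{ny},\qquad g(s,y)=\sum_{n\leq N}v_n^*(s)e^{ny}.
\]
We use the coordinates $z=(\theta^{1/2}s,\,\theta^{-1/2}y)$ on $\C^2$, the radius $\rho=\theta^{1/2}R$, and the matrix $J$ with $p\cdot Jq=p_1q_2$. By (\ref{shift}), for polynomials $u$ and $v$,
\[
\big(u(s)e^{ny}\big)\sh\big(v(s)e^{jy}\big)=u(s+j)v(s)e^{(n+j)y}.
\]

Cauchy's estimates give $|u_n^*(s)|\leq e^M(1+|s|/R)^D$. So for large $R$,
\[
\log|f|\leq\log(N+1)+M+D|s|/R+N|y|\leq10\eps_0(\rho^2+|z|^2).
\]
Also, the mean of $f(0,y)$ over $y\in[0,2\pi i]$ is $1$. The same facts hold for $g$. Thus, given an absolute constant $\eta$, we can choose $\eps_0$ so that Proposition \ref{logder} applies.

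Let $\Omega=\{|s|<R/4,\ |\Rre y|<\theta R/2,\ |\Imm y|<\theta R/2\}$. This is a subset of $B_\rho$ of fixed relative measure. On $\Omega$, for $n,j\leq N$,
\[
|u_n(s+j)v_j(s)e^{(n+j)y}|\leq e^{2M-\theta R(n+j)/2},
\]
which is at most $e^{-2M}$ if $n+j>N$. Passing to Taylor polynomials changes each such term by $O(e^{2M}2^{-D})$. In view of (\ref{UV}), as $R\to\infty$ we have, uniformly on $\Omega$,
\[
f\sh g=1+o(1),\qquad P:=(\partial_yf)\sh g=\sum_{n\leq N}w_n(s)e^{ny}+o(1).
\]
By Proposition \ref{logder}, $|P|\leq2R$ on $\Omega$ outside a set of measure $\eta|B_\rho|$. Choose $\eta$ so small that for all $s$ outside a set of relative area $1/32$, this inequality holds on $99$ percent of the square in the $y$-plane.

Fix such an $s$. Let $\varphi(y)=\log^+(|P(s,y)|/2R)$ and $m(x)=\max_{\Rre y=x}\varphi(y)$. Since $P$ is a polynomial in $e^y$, the function $m$ is nondecreasing, and $m(\theta R/2)\leq C\theta R^2$. Consider the $x\in(0,\theta R/2)$ for which $\varphi$ vanishes on at least half of the circle $|e^y|=e^x$. They form a set of measure at least $\theta R/4$. For each of them, the Poisson integral gives $m(x-1)\leq\frac45m(x)$. Using a $1$-separated family of such points, we find that
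\[
m(0)\leq C\theta R^2(4/5)^{\theta R/8}\leq1
\]
for large $R$. So $|P(s,y)|\leq2eR$ on $\Rre y=0$, and the lemma follows by taking Fourier coefficients.
\end{proof}

\begin{proof}[Proof of Theorem \ref{units}]
Conjugating $U$ and $V$ by the diagonal matrix with entries $\exp(a_1k+a_2k^2/2)$ multiplies $u_n$, $v_n$ and $w_n$ by $\exp(a_1n+a_2(ns+n^2/2))$. We may therefore insert such factors before applying Lemma \ref{disc}.

Let $f$ be holomorphic and of exponential type on $\HH$, and polynomially bounded on $\R$. Put $\tau(f)=\limsup_{r\to\infty}r^{-1}\log^+|f(ir)|$. By the Phragm\'en--Lindel\"of principle, $|f(s)|e^{-\tau(f)\Imm s}$ has polynomial growth on $\HH$. Consequently, (\ref{recover}) and (\ref{UV}) show that
\begin{equation}\label{types}
\tau(w_n)\leq\sigma n\ \text{ for all }n\quad\Longrightarrow\quad\tau(u_n),\,\tau(v_n)\leq\sigma n\ \text{ for all }n .
\end{equation}

\emph{Step 1: the types grow at most linearly.} Fix $n$. Let $\varphi=\log^+|w_n(s)/(C(s+i)^N)|$, with $C$ and $N$ so large that $\varphi=0$ on $\R$. Let $m(r)$ be the maximum of $\varphi$ on $\HH\cap\{|s|\leq r\}$, so that $m(r)=O(r^2)$. Take $s_0$ in this half-disc. By harmonic measure, there is an absolute constant $c\in(0,1)$ such that $\varphi(s_0)\leq m(2r)/8$ if $\Imm s_0\leq cr$.

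If $\Imm s_0>cr$, put $R=cr$. On the disc $|s-s_0|\leq R$, we have $|u_j|,|v_j|\leq R^{C_1j}e^{C_1R^2}$ for $j\leq R$ and large $R$. Multiply by $R^{-C_1j}e^{-\theta Rj}$ with $\theta=C_1/\eps_0$, and apply Lemma \ref{disc}. The sub-mean value inequality gives $\varphi(s_0)\leq2\theta Rn+m(2r)/32$.

Thus $m(r)\leq2\theta nr+m(2r)/8$ for large $r$, and by iteration $m(r)\leq3\theta nr$. So all the entries have exponential type, and by (\ref{types}),
\[
\delta:=\sup_{n\geq1}\frac1n\max\big(\tau(u_n),\tau(v_n)\big)<\infty .
\]

\emph{Step 2: $\delta=0$.} Suppose that $\delta>0$. On $\HH$ we have $\omega_n(s)\leq|2(s+i(n+2))|^{C_0n}$. By the Phragm\'en--Lindel\"of principle, the superharmonic function
\[
G_n(s)=\delta n\Imm s+C_0n\log|2(s+i(n+2))|-\log|u_n(s)|
\]
is nonnegative. It also satisfies $G_n(s)\geq\delta n\Imm s-C_0|s|^2$. Hence, for a small $\kappa\in(0,1/2)$ independent of $n$, we have $G_n\geq cn^2$ on the disc $|s-i\kappa n|\leq\kappa n/2$. Outside this disc, the minimum principle gives
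\[
G_n(s)\geq cn^2\log\Big|\frac{s+i\kappa n}{s-i\kappa n}\Big| .
\]
If $|s-2iR|\leq R$ and $n\leq R$, the right side is at least $cn^3/R$. The same argument applies to $v_n$. So on this disc, for large $R$,
\[
|u_n(s)|,\,|v_n(s)|\leq R^{C_1n}\exp\big(\delta n\Imm s-cn^3/R\big)\qquad\text{for }n\leq R .
\]

Multiply the entries by $R^{-C_1n}e^{\theta Rn}e^{i\delta(ns+n^2/2)}$. For a small fixed $\theta\in(0,\delta)$,
\[
2\theta Rn-cn^3/R\leq C\theta^{3/2}R^2\leq\eps_0\theta R^2,
\]
so Lemma \ref{disc} applies with $s_0=2iR$. Fix $n$ and let $R\to\infty$. The subharmonic function $\log|w_n(s)|-\delta n\Imm s$ is at most $O(\log R)$ on the disc $|s-2iR|<R/4$. On $31/32$ of that disc, it is at most $-\theta Rn+O(\log R)$. Therefore $\log|w_n(2iR)|\leq2\delta nR-\theta nR/2$ for large $R$, and $\tau(w_n)\leq(\delta-\theta/4)n$. By (\ref{types}), this contradicts the definition of $\delta$. Hence $\delta=0$, which proves the theorem.
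\end{proof}

\section{Factors on Step Two Groups}

\subsection{Proof of Theorem \ref{steptwo}}
Suppose that $\mu*\nu$ is of Mehler type, or that $\mu$ and $\nu$ both are. Taking $\lambda=0$, and using the classical theorem of Cram\'er in the first case, we see that $x$ is normally distributed under $\mu$ and under $\nu$. Thus
\[
f(z)=\w\mu(\delta z,\lambda)\qquad\text{and}\qquad g(z)=\w\nu(\delta z,\lambda)
\]
are entire. For a small $\delta>0$ independent of $\lambda$, they are $O(e^{\eps_d|z|^2})$.

Define $J$ by $x\cdot Jx'=-i\delta^{-2}\lambda\cdot B(x,x')$. If $\lambda$ is small, then $\|J\|\leq1$. By (\ref{twisted}), (\ref{exps}) and Fubini's theorem,
\[
\w{\mu*\nu}(\delta z,\lambda)=f\sh g(z).
\]
If $f$ and $g$ are Gaussian functions, then (\ref{star}) is a convergent Gaussian integral, so $f\sh g$ is a Gaussian function. The converse is Theorem \ref{hadamard}. This proves the first assertion.

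Now let $\gamma=\mu*\nu$ be a Gaussian measure. By Lemma \ref{gaussmehler}, $\mu$ and $\nu$ are of Mehler type. The same lemma and Fubini's theorem show that $\int e^{c|u+u'+B(x,x')|}\,d\mu(x,u)$ is finite for some $(x',u')$. Since $x$ is normal, $u$ has an exponential moment under $\mu$. So $F=\w\mu$ is entire in $\xi$ and real analytic in $\lambda\in\R^{d'}$.

Each expression $F^3\partial_{\xi_i}\partial_{\xi_j}\partial_{\xi_k}\log F$ is a polynomial in $F$ and its derivatives. It vanishes for small $\lambda$, and hence for all $\lambda$. Moreover, $F(\cdot,\lambda)$ cannot vanish identically, since (\ref{twisted}) would then give $\w\gamma(\cdot,\lambda)=0$. So $F(\cdot,\lambda)$ agrees with a Gaussian function on an open set, and therefore everywhere. The argument for $\nu$ is the same. \qed

\subsection{Proof of Proposition \ref{failure}}
By the support theorem of Stroock and Varadhan \cite{SV72}, the support of a Gaussian measure is the closure of the set of endpoints of the associated controlled paths. It is therefore connected. So it suffices to find a Gaussian measure with a factor supported on exactly two points.

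On the unit circle, a nondegenerate Gaussian measure has a positive continuous density $p$. For small $\eps$, the function $q(\zeta)=((1-\eps)p(\zeta)-\eps p(-\zeta))/(1-2\eps)$ is a probability density, and $p=q*((1-\eps)\delta_1+\eps\delta_{-1})$.

On the Heisenberg group, inverting (\ref{mehler}) in $\xi$ gives L\'evy's formula
\[
\E_{\gamma_1}\big[e^{i\lambda u}\mid x\big]=\prod_{k\geq1}r_k(\lambda)\,e^{|x|^2(r_k(\lambda)-1)},\qquad r_k(\lambda)=\Big(1+\frac{\lambda^2}{4\pi^2k^2}\Big)^{-1}.
\]
Each $r_k$ and each exponential in this product is a characteristic function. Also, $r_1$ is the characteristic function of a difference of two independent exponential variables. So the law of an exponential variable $X$, placed on the center, is a factor of $\gamma_1$. Given $h>0$, let $Y\in\{0,1\}$ be the parity of $\lfloor X/h\rfloor$. Then $hY$ and $X-hY$ are independent, so $\gamma_1$ has a factor supported on $\{(0,0),(0,h)\}$. If the Lie algebra of a group contains a Heisenberg algebra, we push this factorization forward by the corresponding homomorphism, with $h$ small.

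Finally, a connected nilpotent Lie group which is not simply connected contains a circle, and a nonabelian nilpotent Lie algebra contains a Heisenberg algebra. \qed

\section{Factors on the Affine Group}

\subsection{Reductions for the General Case.}\label{reductions}
Let $(x_1,b_1)$ and $(x_2,b_2)$ be independent with laws $\mu$ and $\nu$. By the classical theorem, $x_1$ and $x_2$ are normal. If $x$ is constant under $\gamma_T$, then so are $x_1$ and $x_2$, and $b_1+e^{x_1}b_2$ is normal. The classical theorem then gives the second case of Theorem \ref{affine}.

In the first case, rescale time so that $x_t$ in (\ref{process}) has variance $t$. Write $Z_t=x_tv+Z_t'$, with $v\in\R^d$ and $Z'$ independent of $x$. Then $b_t=(e^{x_t}-1)v+\int_0^te^{x_s}dZ'_s$, and conjugation by $(0,v)$ removes the first term. Multiplying measures by a character $e^{kx}$ and normalizing commutes with convolution. By the Cameron--Martin formula, we can use this operation to remove the drift of $x_t$.

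We may always replace $\mu,\nu$ by $\mu*\delta_{g^{-1}},\ \delta_g*\nu$. So we may assume that $x_1$ and $x_2$ have mean zero. We denote their variances by $t$ and $t'=T-t$. We must show that the conclusion of Theorem \ref{affine} holds with this $t$ and some $g=(0,b_0)$.

For $\xi\in\R^d$, the map $(x,b)\mapsto(x,\xi\cdot b)$ is a homomorphism to $\A_1$. Suppose the conclusion holds for each of these images, with $g=(0,b_0(\xi))$. Comparing the means of $\xi\cdot b$ shows that $b_0(\xi)$ is linear in $\xi$. The conclusion on $\A_d$ then follows by comparing characteristic functions. So we may take $d=1$.

If $Z=0$, then $e^{-x_1}b_1=-b_2$, and both sides are constant by independence. Otherwise we can rescale $b$ so that $(\gamma_t)$ is standard, as we assume from now on. Constants may depend on $\mu$, $\nu$ and the semigroup.

\subsection{Moment Estimates.}
For real $k$, let $\mu_k=e^{kx-tk^2/2}\mu$. This is a probability measure, and we define $\nu_k$ and $(\gamma_s)_k$ similarly. By (\ref{process}) and time reversal, both $\beta$ under $(\gamma_s)_k$ and $b$ under $(\gamma_s)_{-k}$ have the law of $\int_0^se^{x_r-kr}dZ_r$. Hence
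\begin{equation}\label{tozero}
\E_{(\gamma_s)_k}\beta^n\to0\quad\text{and}\quad\E_{(\gamma_s)_{-k}}b^n\to0\qquad\text{as }k\to+\infty,\text{ for each }n\geq1 .
\end{equation}

\begin{lemma}\label{moments}
For $k\geq1$, the means $c_k=\E_{\mu_k}\beta$ and $c_k'=\E_{\nu_{-k}}b$ exist, and
\begin{equation}\label{concentration}
\|\beta-c_k\|_{L^{2k}(\mu_k)}+\|b-c'_k\|_{L^{2k}(\nu_{-k})}+|c_k+c_k'|+|c_{k+1}-c_k|\leq C,\qquad|c_k|\leq Ck .
\end{equation}
If $l\leq k$ are real and $K=\max(1,|k|,|l|)$, then
\begin{equation}\label{mombound}
\E_\mu\big[e^{lx}|b|^{k-l}\big]\leq(CK)^{k-l}e^{tK^2/2},\qquad\E_\nu\big[e^{lx}|b|^{k-l}\big]\leq(CK)^{k-l}e^{t'K^2/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $h=e^x+e^{-x}(1+b^2)$. Then $Lh\leq Ch$ and $(\partial_xh)^2+e^{2x}(\partial_bh)^2=h^2-4$. Since $\alpha\leq1$, it follows that $Lh^K\leq(K^2/2+CK)h^K$ for $K\geq1$. Hence $\E_{\gamma_T}h^K\leq C^Ke^{TK^2/2}$. Also,
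\begin{equation}\label{split}
e^{lx}|b|^{k-l}=(e^{-x}b^2)^{(k-l)/2}e^{(k+l)x/2}\leq h^{\max(|k|,|l|)}.
\end{equation}

Let $k,k'\geq1$ with $|k-k'|\leq1$, and put $p=k+k'$. Since $b_1+e^{x_1}b_2=e^{x_1}(\beta_1+b_2)$,
\[
\E_{\gamma_T}\big[e^{-k'x}|b|^p\big]=e^{tk^2/2+t'k'^2/2}\,\E_{\mu_k\otimes\nu_{-k'}}|\beta_1+b_2|^p .
\]
Therefore $\beta_1+b_2$ is bounded in $L^p(\mu_k\otimes\nu_{-k'})$, uniformly in $k$ and $k'$. Its two summands are independent, so each lies in $L^p$, and $|c_k+c'_{k'}|\leq C$. This gives the bounds on the means in (\ref{concentration}). The bounds on the norms follow from Jensen's inequality with $k'=k$.

By (\ref{concentration}), $\E_\mu(e^{-x}b^2)^K=e^{tK^2/2}\E_{\mu_K}|\beta|^{2K}\leq(CK)^{2K}e^{tK^2/2}$. Also $\E_\mu e^{\pm Kx}=e^{tK^2/2}$. Now (\ref{mombound}) follows from H\"older's inequality and the identity in (\ref{split}). The proof for $\nu$ uses $\nu_{-K}$ instead.
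\end{proof}

In particular, $A_\mu$ and $A_\nu$ are defined. Set
\[
U=P_{-t}A_\mu,\qquad V=A_\nu P_{-t'}.
\]
These matrices have diagonal entries $1$, and $UV=P_{-t}P_TP_{-t'}=I$. Their entries are entire functions of finite order which are real on $\R$. Our goal is to show that $U$ is the moment matrix of a point mass. We will apply Theorem \ref{units} to
\begin{equation}\label{tildes}
\wt U=S^{-1}U=D_{-t}S^{-1}A_\mu,\qquad\wt V=VS=A_\nu SD_{-t'}.
\end{equation}
Lemma \ref{moments} does not give the bound that is required for $\wt V$ on the half-plane. The next two subsections supply it.

\subsection{A Quasi-Analyticity Lemma.}
Let $l\in I_0:=[\frac18,\frac38]$. Put
\[
\Lambda=\{\pm l+n:n\geq0\},\qquad\Delta(k)=\min\big(1,\dist(k,\pm l+\Z)\big).
\]
Let $\mathcal S_l$ be the space of continuous functions $\psi$ on $(0,\infty)$ which decrease rapidly at $\infty$ and have an asymptotic expansion $\psi\sim\sum_{j\in\Lambda}\psi[j]\lambda^j$ at $0$. Put $\|\psi\|=\int_0^\infty(1+\lambda)|\psi|\,d\lambda$. The Mellin transform
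\[
\M\psi(k)=\int_0^\infty\psi(\lambda)\lambda^{-k-1}d\lambda,\qquad\Rre k<-l,
\]
extends meromorphically to $\C$, with simple poles of residue $-\psi[j]$ at the points $j\in\Lambda$.

By (\ref{mombound}) and Taylor's formula, $\pi(\mu)$ preserves $\mathcal S_l$, and
\begin{equation}\label{coeffs}
(\pi(\mu)\psi)[j]=\sum_{m\geq0,\ j-m\in\Lambda}i^mA_\mu(j,j-m)\,\psi[j-m].
\end{equation}
If $\Rre k>-1$ and $n=\lceil\Rre k\rceil$, then
\begin{equation}\label{mellin}
\Big|\M(\pi(\mu)\psi)(k)-\sum_{m=0}^ni^mA_\mu(k,k-m)\M\psi(k-m)\Big|\leq\frac{\E_\mu\big[e^{x\Rre k}|\beta|^{n+1}\big]}{(n+1)!}\|\psi\| .
\end{equation}
To see this, note that $\pi(x,b)\psi$ is the function $e^{i\beta\lambda}\psi(\lambda)$ evaluated at $e^x\lambda$, and expand $e^{i\beta\lambda}$ to order $n$. The Mellin integral of the remainder converges for $\Rre k<n+1-l$, and it satisfies the stated bound. The same formulas hold for $\nu$ and for $\gamma_s$.

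\begin{lemma}\label{quasi}
Let $\psi\in\mathcal S_l$. Suppose that $\|\psi\|\leq C_1$ and
\begin{align}
\Delta(k)|\M\psi(k)|&\leq C_1e^{C_1(\Rre k)^2}&&\text{for }\Rre k>-1,\label{apriori}\\
\Delta(k)|\M(\pi(\mu)\psi)(k)|&\leq C_1e^{tk^2/2}&&\text{for real }k>-1 .\label{image}
\end{align}
\begin{enumerate}
\item There are $C,\rho>0$, depending on $C_1$ but not on $l$ or $\psi$, such that
\[
|\psi[j]|\leq C\rho^{-j}\qquad\text{and}\qquad\psi(\lambda)=\sum_{j\in\Lambda}\psi[j]\lambda^j\quad\text{for }0<\lambda<\rho .
\]
\item Suppose also that $A_\mu=P_t$, and that the left side of (\ref{image}) is $O(\rho^{-k}e^{tk^2/2})$ for every $\rho>0$. Then the series converges to $\psi(\lambda)$ for all $\lambda>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{realaxis}
\Delta(k)|\M\psi(k)|\leq C\rho^{-k}\qquad\text{for }k\geq0,
\end{equation}
for some $\rho$ in case (1), and for every $\rho$ in case (2). Fix $k_0\in(-1,0]$ with $\Delta(k_0)>0$. Write $k=k_0+n$ and $\xi_n=i^{-n}\Delta(k_0)\M\psi(k)$. All bounds below are uniform in $k_0$. By (\ref{mellin}), (\ref{image}) and Lemma \ref{moments}, the numbers
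\begin{equation}\label{recursion}
y_n=\sum_{m=0}^n\frac{\E_{\mu_k}\beta^m}{m!}\,\xi_{n-m}
\end{equation}
satisfy $|y_n|\leq C^{n+1}$. Here we used that $n+1\leq2k$ for $n\geq3$, so that $\E_{\mu_k}|\beta|^{n+1}\leq(Cn)^{n+1}$.

We solve (\ref{recursion}) as an Abel--Goncharov interpolation problem. The polynomials $Q_n(z)=\sum_{m=0}^n\xi_{n-m}z^m/m!$ satisfy
\[
Q_n(z+h)=\sum_{m=0}^nQ_{n-m}(z)\frac{h^m}{m!},\qquad\E_{\mu_k}Q_n(\beta)=y_n .
\]
For $n\geq2$, let $N_n=\max_{j\leq n}|Q_j(c_k)|$. By (\ref{apriori}), $N_2\leq C$. Let $n\geq3$. Since $|c_k-c_{k-1}|\leq C$, we have $|Q_j(c_k)|\leq CN_{n-1}$ for $j<n$. Expanding $Q_n(\beta)$ about $c_k$ and using (\ref{concentration}), we get $|Q_n(c_k)|\leq|y_n|+CN_{n-1}$. Hence $N_n\leq C^n$, and $|\xi_n|=|Q_n(0)|\leq e^{|c_k|}N_n\leq C^n$. This is (\ref{realaxis}) in case (1).

In case (2), (\ref{tozero}) shows that $\E_{\mu_k}\beta^m\to0$ for each $m\geq1$. So $c_k$ is bounded, and $\|\beta\|_{L^{2k}(\mu_k)}\leq C$. Given $\rho$, it follows from (\ref{mellin}) that $\rho^ny_n$ is bounded. By dominated convergence, $\sum_{m=1}^n\rho^m|\E_{\mu_k}\beta^m|/m!\leq1/2$ for large $n$. So (\ref{recursion}) shows that $\rho^n\xi_n$ is bounded, as required.

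Next we use Hardy's argument \cite{Ha33}. The function
\[
F(k)=\rho^ke^{2\pi ik}\sin\pi(k-l)\sin\pi(k+l)\,\M\psi(k)
\]
is holomorphic in the first quadrant, is bounded on its edges, and is $O(e^{C(\Rre k)^2})$. For $\eps>0$, the function $e^{i\eps k^2}F(k)$ is bounded where $C\Rre k\leq2\eps\Imm k$. The rest of the quadrant is a sector of opening less than $\pi/2$, so the Phragm\'en--Lindel\"of principle gives a bound there too. These bounds do not depend on $\eps$, so $F$ is bounded. The fourth quadrant is treated in the same way.

It follows that $|\psi[j]|\leq C\rho^{-j}$, and that $|\M\psi|\leq C\rho^{-n}$ on the lines $\Rre k=n=0,1,2,\dots$. Convolve $\psi$, as a function of $\log\lambda$, with a smooth bump supported in $[-\eps,\eps]$. This multiplies $\M\psi$ by an entire function which is $O(e^{\eps|\Rre k|}(1+|k|)^{-2})$. We can then move the line in the Mellin inversion formula from $\Rre k=-1/2$ to $\Rre k=n$. For $\lambda<\rho e^{-\eps}$, the integral over the new line tends to zero as $n\to\infty$, and only the sum of the residues remains. Letting $\eps\to0$ gives $\psi(\lambda)=\sum\psi[j]\lambda^j$ for $\lambda<\rho$.
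\end{proof}

\subsection{Growth of the Entries.}

\begin{lemma}\label{cross}
If $\Imm l\geq\tau_0$, then $|\wt V(l+n,l)|\leq(2+|l|)^{Cn}e^{C|l|^2}$.
\end{lemma}

\begin{proof}
Let $\psi_l=e^{-t'l^2/2}\pi(\nu)\phi_l$, with $\phi_l$ from Lemma \ref{eigen}. This function is entire in $l$, and
\[
\pi(\mu)\psi_l=e^{tl^2/2}\phi_l .
\]
Suppose first that $l\in I_0$. Splitting the Mellin integral at $\lambda=1$ and using (\ref{phibound}) and (\ref{phiseries}), we see that $\Delta(k)\M\phi_l(k)$ is bounded for $\Rre k>-1$. So (\ref{image}) holds for $\psi_l$. Also, (\ref{apriori}) follows from (\ref{mombound}) and from (\ref{mellin}) for $\nu$. The constants are uniform in $l$. By Lemma \ref{quasi},
\begin{equation}\label{psiseries}
\psi_l(e^y)=\sum_{j\in\Lambda}\psi_l[j]e^{jy},\qquad|\psi_l[j]|\leq C\rho^{-j},
\end{equation}
for $y<\log\rho$, and the sum is holomorphic for $\Rre y<\log\rho$. By (\ref{coeffs}) and (\ref{tildes}),
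\[
\psi_l[l+n]=i^n\mathbf c(l)\wt V(l+n,l).
\]

To pass to complex $l$, we follow the proof of the Bernstein--Siciak theorem on separately analytic functions \cite{Si69}. Let $r$ be large and put $Y=C_2\log r$, where $C_2$ is an absolute constant chosen below. Expand in Chebyshev polynomials:
\[
\psi_l(e^y)=\sum_{j\geq0}e_j(l)\,T_j\Big(\frac{y+2Y}{Y}\Big),\qquad-3Y\leq y\leq-Y .
\]
The $e_j$ are entire. By (\ref{phibound}), $|e_j(l)|\leq e^{Cr^2}$ for $|l|\leq2r$. If $l\in I_0$, then (\ref{psiseries}) is holomorphic and $O(e^{2Y})$ in the ellipse with foci $-3Y,-Y$ and semi-major axis $5Y/4$. Hence $|e_j(l)|\leq e^{Cr^2}2^{-j}$ on $I_0$.

The harmonic measure of $I_0$ in $\{|l|<2r\}\setminus I_0$ is at least $c/\log r$ on $|l|\leq r$, with $c$ absolute. By the two constants theorem,
\[
|e_j(l)|\leq e^{Cr^2}2^{-cj/\log r}\qquad\text{for }|l|\leq r .
\]
Also, $|T_j(\zeta)|\leq e^{2j|\zeta|}$ for $|\zeta|\leq1/2$. So if $C_2$ is large, the Chebyshev series defines a holomorphic function $\Psi(l,y)$ for $|l|<r$ and $|y+2Y|<5\pi$, with $|\Psi|\leq e^{Cr^2}$.

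For $l\in I_0$, the function $\Psi$ is given by (\ref{psiseries}). The shift $y\mapsto y+2\pi i$ separates the two families of exponents, and we obtain
\[
(e^{4\pi il}-1)\,i^n\mathbf c(l)\wt V(l+n,l)=\frac1{2\pi i}\int_{-2Y}^{-2Y+2\pi i}\big(e^{2\pi il}\Psi(l,y+2\pi i)-\Psi(l,y)\big)e^{-(l+n)y}\,dy .
\]
Both sides are meromorphic in $l$, so the identity holds for $|l|<r$. The right side is at most $r^{Cn}e^{Cr^2}$. Given $l$ with $\Imm l\geq\tau_0$, take $r$ to be a large fixed multiple of $|l|$ and use the lower bound for $\mathbf c(l)$.
\end{proof}

\begin{prop}\label{poly}
For each $n$, the entries $U(l+n,l)$ and $V(l+n,l)$ are polynomials in $l$.
\end{prop}

\begin{proof}
Let $\Imm l\geq\tau_0$, $n=k-l$ and $K=\max(1,|\Rre k|,|\Rre l|)$. By (\ref{Sbound}), (\ref{mombound}) and (\ref{tildes}),
\begin{equation}\label{direct}
|\wt U(k,l)|\leq(CK)^ne^{t(K^2-\Rre(k^2))/2},\qquad|\wt V(k,l)|\leq(CK)^ne^{t'(K^2-\Rre(l^2))/2}.
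\end{equation}
Since $K^2-\Rre(k^2)\leq1+|l|^2$, we have $|\wt U(k,l)|\leq(CK)^ne^{C|l|^2}$. Lemma \ref{cross} gives the corresponding bound for $\wt V$.

Now let $\Imm l=\tau_0$. By (\ref{direct}), there is a constant $C_3$ such that
\[
|\wt U(k,l)|\leq(C_3K)^n\ \text{ if }\Rre(k+l)\geq0,\qquad|\wt V(k,l)|\leq(C_3K)^n\ \text{ if }\Rre(k+l)\leq0 .
\]
If $\Rre(k+l)<0$ and $n\geq1$, we use $\wt U\wt V=I$ to write
\[
\wt U(k,l)=-\sum_{m=1}^n\wt U(k,l+m)\wt V(l+m,l).
\]
Every entry of $\wt V$ in this sum satisfies the second bound. By induction on $n$, we get $|\wt U(k,l)|\leq(2C_3K)^n$ on the whole line. Solving $\wt U\wt V=I$ for $\wt V$ in the same way gives $|\wt V(k,l)|\leq(4C_3K)^n$ there.

Thus Theorem \ref{units} applies to $\wt U$ and $\wt V$ in the variable $s=l-i\tau_0$. By (\ref{Sbound}), each entry of $U=S\wt U$ has polynomial growth for $\Imm l\geq\tau_0$. By reflection, the same holds for $\Imm l\leq-\tau_0$. The entries are entire of finite order, so the Phragm\'en--Lindel\"of principle gives polynomial growth in the remaining strip. Hence they are polynomials, and so are the entries of $V=U^{-1}$.
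\end{proof}

\subsection{Proof of Theorem \ref{affine}}
We keep the reductions of Section \ref{reductions}, and write $u_n(s)=U(s+n,s)$ and $v_n(s)=V(s+n,s)$. The identities $A_\mu=P_tU$ and $A_\nu=VP_{t'}$ say that
\begin{equation}\label{limits}
\frac{\E_{\mu_k}\beta^n}{n!}=\sum_{j=0}^n\frac{\E_{(\gamma_t)_k}\beta^j}{j!}\,u_{n-j}(k-n),\qquad\frac{\E_{\nu_{-k}}b^n}{n!}=\sum_{j=0}^nv_{n-j}(j-k)\,\frac{\E_{(\gamma_{t'})_{-k}}b^j}{j!}.
\end{equation}
Take $n=1$ and let $k\to+\infty$. Since $v_1=-u_1$, (\ref{tozero}) gives
\[
c_k=u_1(k-1)+o(1),\qquad c'_k=-u_1(-k)+o(1).
\]
By Proposition \ref{poly}, $u_1$ is a polynomial. It has degree at most one because $c_k=O(k)$, and it is then constant because $c_k+c'_k$ is bounded.

So $c_k$ and $c_k'$ are bounded. By (\ref{concentration}), the left sides of (\ref{limits}) are bounded as $k\to\infty$ for each $n$. By induction, all the polynomials $u_n$ and $v_n$ are constant, and
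\[
\E_{\mu_k}\beta^n\to n!\,u_n,\qquad\E_{\nu_{-k}}b^n\to n!\,v_n .
\]
The limiting variances $2u_2-u_1^2$ and $2v_2-v_1^2$ are nonnegative, and their sum is zero because $UV=I$. So the variance of $\beta$ under $\mu_k$ tends to zero. As its higher moments stay bounded, $n!\,u_n=u_1^n$. This means that $U=A_{\delta_g}$ with $g=(0,u_1)$. Replacing $\mu,\nu$ by $\mu*\delta_{g^{-1}},\ \delta_g*\nu$, we may assume that
\[
A_\mu=P_t .
\]

Equality of moments does not by itself identify a measure with log-normal tails, so we use the factorization once more. Let $\phi\in C_c^\infty(0,\infty)$, and put
\[
\chi=\pi(\gamma_{t'})\phi,\qquad\psi=\pi(\nu)\phi-\chi .
\]
For any $l\in I_0$, these functions lie in $\mathcal S_l$. By (\ref{coeffs}), all of their coefficients vanish. By (\ref{mellin}) and (\ref{mombound}), $\psi$ satisfies (\ref{apriori}). Since $\mu*\nu=\gamma_t*\gamma_{t'}$,
\[
\pi(\mu)\psi=\pi(\gamma_t)\chi-\pi(\mu)\chi .
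\]
Apply (\ref{mellin}) to both terms on the right. The two sums cancel because $A_\mu=P_t$. The $L^{2k}$ norms of $\beta$ under $\mu_k$ and under $(\gamma_t)_k$ are bounded; for the latter, apply Lemma \ref{moments} to the factorization $\gamma_t*\gamma_{t'}$ and use (\ref{tozero}). Therefore
\[
|\M(\pi(\mu)\psi)(k)|\leq\frac{C^{n+1}}{(n+1)!}e^{tk^2/2},\qquad n=\lceil k\rceil,\quad k>-1 .
\]
The second part of Lemma \ref{quasi} gives $\psi=0$. Since $\phi$ was arbitrary, $\nu=\gamma_{t'}$.

Finally, denote images under inversion by a check. Then $\check\gamma_T=\check\gamma_{t'}*\check\mu$, and $(\check\gamma_s)$ is again a standard semigroup. The preceding paragraph used only that the left factor has the moments of the semigroup, so it applies to this factorization. It gives $\check\mu=\check\gamma_t$, that is, $\mu=\gamma_t$. This proves Theorem \ref{affine}. \qed

\end{document}
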